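\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Col}{Col}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Adding Cohen reals at the first fixed point]{Adding a lot of Cohen reals by adding a few:\\ no bound at the first fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming large cardinals, for every $\lambda$ we construct models $V_1\subseteq V_2$ of $ZFC$ with the same cardinals, cofinalities and reals, such that adding $\kappa$-many Cohen reals over $V_2$, where $\kappa$ is the first fixed point of the $\aleph$-function, produces $\lambda$-many Cohen reals over $V_1$.
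\end{abstract}

\maketitle

\section{Introduction}

Let $V_1\subseteq V_2$ be models of $ZFC$ with the same ordinals, cardinals and reals. We ask how many Cohen reals over $V_1$ can appear when $\kappa$-many are added over $V_2$.\footnote{A sequence of $\lambda$-many Cohen reals is a generic object for $\bC(\lambda)$, where $\bC(I)$ is the poset of finite partial functions from $I\times\omega$ to $2$.} Gitik and Golshani proved that the answer is $\kappa$ below the first fixed point of the $\aleph$-function, and that it can be $\kappa^+$ at the first fixed point \cite[Corollaries 4.2 and 5.14]{GG2}. Larger gaps appear in \cite{GG1}, which grew out of \cite{G95}. There, however, either $\kappa$ is a former strong cardinal and remains a limit of inaccessibles (Theorem 2.14), or the two models have different cardinals (Theorem 2.17).

We show that at the first fixed point there is no bound at all (Theorem \ref{main}). For this $\kappa^{\aleph_0}$ must be large, which is possible by a theorem of Gitik \cite{G05}. We do not apply that theorem to $\kappa$. We apply it to the next fixed point $\theta$ above $\kappa$, keeping $2^\kappa=\kappa^+$. A second forcing then turns $\kappa$ into the first fixed point, adds $\theta$-many $\omega$-sequences to it, and produces the pair of models. This forcing is treated in full in Section 3. It already gives gaps up to the successor of the second fixed point, without any use of \cite{G05}.

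\section{Adding many Cohen reals by adding a few: a sufficient condition}

We need the following variant of \cite[Theorem 2.1]{GG2}. The proof follows the original one, with distinct $\omega$-sequences in place of an increasing sequence of functions.

\begin{theorem}\label{cohen}
Suppose that $V_1\subseteq V_2$, that $\kappa<\lambda$ are infinite cardinals of $V_2$, and that in $V_2$:
\begin{enumerate}
\item[$(a)$] $\lambda\le\kappa^{\aleph_0}$,
\item[$(b)$] some $\pi:\lambda\to\kappa$ is finite-to-one on every $I\subseteq\lambda$ which is a countable set of $V_1$.
\end{enumerate}
Then forcing with $\bC(\kappa)$ over $V_2$ produces $\lambda$-many Cohen reals over $V_1$.
\end{theorem}

\begin{proof}
Fix distinct $b_\alpha\in{}^\omega\kappa$, $\alpha<\lambda$, in $V_2$. View $\bC(\kappa)$ as adding functions $r:\kappa\times{}^{<\omega}\kappa\to2$ and $k:\kappa\to\omega$ by pairs $(p,q)$ of finite approximations. Put
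\[
\ell(\alpha,n)=\big(\pi(\alpha),\,b_\alpha\rest(n+k(\pi(\alpha)))\big),\qquad s_\alpha(n)=r(\ell(\alpha,n)).
\]
By the $c.c.c.$ it is enough to show that $\langle s_\alpha:\alpha\in I\rangle$ meets $D$, whenever $I\subseteq\lambda$ is countable in $V_1$ and $D\in V_1$ is dense in $\bC(I)$.

Let $(p,q)$ be given. We may assume that $\dom p\subseteq\dom q\times{}^{<\omega}\kappa$. The set $I_0=I\cap\pi^{-1}[\dom q]$ is finite. Choose $m$ greater than the length of every sequence occurring in $p$, and such that the $b_\alpha\rest m$, $\alpha\in I_0$, are distinct. Extend $p$ to $p'$ by giving values to the missing points $\ell(\alpha,n)$ with $\alpha\in I_0$ and $n<m$. Then $(p',q)$ decides a finite piece $e:I_0\times m\to 2$ of the sequence. Let $e'\supseteq e$ be in $D$.

For each $\iota\notin\dom q$ of the form $\pi(\alpha)$, with $\alpha$ occurring in $e'$, fix $k(\iota)$ so large that the finitely many sequences $b_\beta\rest k(\iota)$, $\beta\in I\cap\pi^{-1}\{\iota\}$, are distinct. Now the points $\ell(\alpha,n)$, $(\alpha,n)\in\dom e'\setminus\dom e$, are decided, pairwise distinct, and outside $\dom p'$. So we can extend $p'$ to force that $\langle s_\alpha:\alpha\in I\rangle$ extends $e'$.
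\end{proof}

\section{Moving a large power down to the first fixed point}

\begin{notation}
We write $p\le q$ when $p$ is stronger than $q$. A poset is $\mu$-closed if decreasing sequences of length $<\mu$ have lower bounds. A \emph{fixed point} is a fixed point of the $\aleph$-function, that is, an uncountable cardinal $\tau$ with $\tau$-many cardinals below it. A fixed point of a model is also one of each of its inner models.
\end{notation}

\begin{theorem}\label{transfer}
Suppose that $V_0$ satisfies $GCH$, and that in $V_0$ the cardinal $\kappa$ is the limit of an increasing sequence $\langle\kappa_n:n<\omega\rangle$ of strong cardinals. Let $V$ be a generic extension of $V_0$, and let $\theta>\kappa$ be a limit cardinal of cofinality $\omega$ in $V$, such that:
\begin{enumerate}
\item[$(a)$] every function in $V$ from $\kappa$ into an ordinal below $\theta$ belongs to $V_0$,
\item[$(b)$] for unboundedly many $V_0$-cardinals $\beta<\theta$ there are a poset $\bB$, which in $V_0$ is $\kappa^+$-closed and of size $\le\beta$, and a $V_0$-generic $g\subseteq\bB$ in $V$, such that $V_0[g]$ has no fixed point in $(\kappa,\beta]$.
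\end{enumerate}
Let $\lambda$ be a cardinal of $V$ with $\kappa<\lambda\le(\theta^{\aleph_0})^V$. Then $V$ has generic extensions $V_1\subseteq V_2$, preserving its cardinals $\ge\kappa$, such that:
\begin{enumerate}
\item $V_1$ and $V_2$ have the same cardinals, cofinalities and reals,
\item in both models $\kappa$ is the first fixed point and is a strong limit,
\item adding $\kappa$-many Cohen reals over $V_2$ produces $\lambda$-many over $V_1$,
\item if $\lambda^\kappa=\lambda$ in $V$, then it does not produce $\lambda^+$-many.
\end{enumerate}
\end{theorem}

\begin{proof}
We work in $V$. By $(a)$, the models $V$ and $V_0$ have the same subsets of $\kappa$. So $GCH$ holds up to and including $\kappa$, and the two models have the same measurable cardinals below $\kappa$.

Let $X_n$ consist of the first $\kappa_n$-many measurable cardinals above $\kappa_n$. It is bounded in $\kappa_{n+1}$. Set
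\[
X=\bigcup_{n<\omega}X_n,\qquad Z=\{\kappa_n:n<\omega\},\qquad J=X\cup Z.
\]
For $\xi\in J$ let $\sigma_\xi=\sup(\omega\cup(J\cap\xi))$ and $\mu_\xi=\sigma_\xi^{++}$, and let $\xi'$ be the next element of $J$. Then $\mu_\xi<\xi$ and $\mu_{\xi'}=\xi^{++}$.

We attach a one-step Prikry forcing $\bQ_\xi$ to each $\xi\in J$. Those with $\xi\in Z$ will make $\kappa^{\aleph_0}$ large. Those with $\xi\in X$ will add a set with no infinite subset in $V_1$, as in \cite[Section 5]{GG2}.\footnote{The coordinates in $Z$ form a version of the long extender forcing of Gitik and Magidor \cite{GM}, \cite[Section 2]{G10}, with measures on functions as in Merimovich \cite{Me}. The supports are those of the Magidor iteration \cite{Ma1}. Interleaved collapses go back to \cite{Ma2}, and guiding generics to Woodin.}

\medskip
\noindent\textbf{The forcing at $\xi\in X$.}
Fix a normal measure $U_\xi$ on $\xi$. A \emph{pure} condition of $\bQ_\xi$ is a pair $\langle A,F\rangle$ with $A\in U_\xi$ and $F:A\to\Col(\mu_\xi,<\xi)$. An \emph{impure} condition is a pair $\langle\nu,c\rangle$ with $\nu<\xi$ and $c\in\Col(\mu_\xi,<\xi)$. A direct extension ($\le^*$) of a pure condition shrinks $A$ and strengthens the values of $F$. A direct extension of an impure condition strengthens $c$. For pure $p=\langle A,F\rangle$, $\nu\in A$ and $c\le F(\nu)$, let $p\cat(\nu,c)=\langle\nu,c\rangle$.

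\medskip
\noindent\textbf{The forcing at $\kappa_n$.}
Choose $\beta_n,\bB_n,g_n$ as in $(b)$, with $\langle\beta_n:n<\omega\rangle$ increasing, cofinal in $\theta$ and above $\kappa^+$. We may assume that the underlying set of $\bB_n$ is a subset of $\beta_n$, and that $\bB_n$ forces that there is no fixed point in $(\kappa,\beta_n]$. Fix $n$, drop it from these symbols, and write $\mu=\mu_{\kappa_n}$.

Let $S=H(\beta^+)^{V_0}$. As $\kappa_n$ is strong in $V_0$, there is an extender ultrapower $j:V_0\to N$ with critical point $\kappa_n$ such that $S\subseteq N$, $j(\kappa_n)>\beta^+$, and $N$ is closed under $\kappa_n$-sequences of $V_0$. Every element of $N$ has the form $j(F)(x)$, with $F\in V_0$ a function on $H(\kappa_n)$ and $x\in S$. Replacing $x$ by $\langle0,x\rangle$, we can always take $x$ not to be an ordinal. In $N$ let
\[
\bC^*=\Col(\mu,\kappa^+)\times\bB\times\bB',\qquad\text{where }\bB'=\Col(\beta^{++},<j(\kappa_n)).
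\]
In $N$ this poset is $\mu$-closed, and it forces that there is no fixed point in $[\mu,j(\kappa_n)]$. Indeed, the first factor leaves no limit cardinal in $[\mu,\kappa^+]$, the second leaves no fixed point in $(\kappa,\beta]$, and the third leaves at most three cardinals in $(\beta,j(\kappa_n)]$. By elementarity we may write $\bC^*=j(C)(z)$, where $z\in S$ is not an ordinal and:
\begin{enumerate}
\item[$(\dagger)$] each $C(y)$, $y\in H(\kappa_n)$, is a $\mu$-closed poset contained in $H(\kappa_n)$ which forces that there is no fixed point in $[\mu,\kappa_n]$.
\end{enumerate}
By $(a)$, this holds in $V$ as well as in $V_0$.

\begin{lemma}\label{guide}
There is $T\subseteq\bC^*$ such that:
\begin{enumerate}
\item[$(a)$] $T$ is $\mu$-closed,
\item[$(b)$] $T$ is a union of $\kappa^+$-many pieces, and any two elements of the same piece have a common extension in $T$,
\item[$(c)$] if $t\in T$ and $E\in N$ is open and dense below $t$ in $\bC^*$, then some $t'\le t$ lies in $E\cap T$.
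\end{enumerate}
\end{lemma}

\begin{proof}
Work first in $V_0$. For $F:H(\kappa_n)\to\mathcal P(H(\kappa_n))$, intersect all those $j(F)(x)$, $x\in S$, which are dense open in $\bB'$. The result is a dense open set in $N$, since there $|S|=\beta^+$ and $\bB'$ is $\beta^{++}$-closed. There are $\kappa_n^+$-many such $F$, and $\bB'$ is $\kappa_n^+$-closed in $V_0$. So a decreasing $\kappa_n^+$-sequence generates an $N$-generic filter $g'\subseteq\bB'$ in $V_0$. As $N[g']\subseteq V_0$, the filter $g\times g'$ is $N$-generic.

Let $T=\Col(\mu,\kappa^+)\times g\times g'$. Any subset of $g$ of size $<\mu$ is in $V_0$, and so has a lower bound in $g$, by closure and genericity. The same holds for $g'$, and $(a)$ follows. For $(b)$, divide $T$ according to the first coordinate. For $(c)$, let $t=(c,t_1)$. The set of $t_1'\in\bB\times\bB'$ such that $(c',t_1')\in E$ for some $c'\le c$ is in $N$ and is dense below $t_1$. So it meets $g\times g'$ below $t_1$.
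\end{proof}

Let $a\subseteq S$ have size $<\kappa_n$. Then $a$, and all subsets of ${}^aH(\kappa_n)$, belong to $V_0$. Put $\nu_a=\{\langle j(x),x\rangle:x\in a\}$ and
\[
U_a=\{A\subseteq{}^aH(\kappa_n):\nu_a\in j(A)\}.
\]
This is a $\kappa_n$-complete ultrafilter which concentrates on one-to-one functions. If $a\subseteq a'$, restriction to $a$ projects $U_{a'}$ to $U_a$. For a function $F\in V_0$ on a set in $U_a$, write $[F]=j(F)(\nu_a)$. Every element of $N$ is of this form after one non-ordinal is added to $a$.

A \emph{pure} condition of $\bQ_{\kappa_n}$ is a tuple $\langle f,a,A,F\rangle$ where:
\begin{enumerate}
\item $f$ is a partial function from $\beta$ to $H(\kappa_n)$ of size $\le\kappa$,
\item $z\in a\subseteq S$, $|a|<\kappa_n$ and $a\cap\dom f=\emptyset$,
\item $A\in U_a$, $F(\nu)\in C(\nu(z))$ for each $\nu\in A$, and $[F]\in T$.
\end{enumerate}
An \emph{impure} condition is a triple $\langle f,y,c\rangle$ with $f$ as in (1), $y\in H(\kappa_n)$ and $c\in C(y)$. We call $f$ the \emph{Cohen part}. Let $\langle f',a',A',F'\rangle\le^*\langle f,a,A,F\rangle$ if $f'\supseteq f$, $a'\supseteq a$, and for all $\nu\in A'$ we have $\nu\rest a\in A$ and $F'(\nu)\le F(\nu\rest a)$. A direct extension of an impure condition extends $f$ and strengthens $c$. For pure $p$, $\nu\in A$ and $c\le F(\nu)$, let
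\[
p\cat(\nu,c)=\langle f\cup\nu\rest(a\cap\beta),\ \nu(z),\ c\rangle.
\]

For every $\xi\in J$, order $\bQ_\xi$ by letting $q\le p$ if $q\le^*p$, or $q\le^*p\cat(\nu,c)$ for some $(\nu,c)$. When $\xi\in X$, the expression $\nu\rest a$ will simply mean $\nu$. If $p'\le^*p$ are pure, then $p'\cat(\nu,c)\le^*p\cat(\nu\rest a,c)$. Hence $\le$ is transitive.

\begin{lemma}\label{local}
Let $\xi\in J$.
\begin{enumerate}
\item[$(a)$] $\langle\bQ_\xi,\le^*\rangle$ is $\mu_\xi$-closed.
\item[$(b)$] Let $p$ be pure, with components $A,F$. For $\nu\in A$ let $E_\nu$ be open and dense below $F(\nu)$, and let $e(\nu,c)\in\{0,1,2\}$ be given for $c\le F(\nu)$. Then there is $p'\le^*p$, with components $A',F'$, such that $F'(\nu)\in E_{\nu\rest a}$ for all $\nu\in A'$, and $e(\nu\rest a,F'(\nu))$ is constant on $A'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are clear for $\xi\in X$, and $(a)$ is clear for impure conditions. Given a decreasing sequence of pure conditions at $\kappa_n$, take the unions of the $f_i$ and of the $a_i$, and a lower bound $t\in T$ of the $[F_i]$. Add a non-ordinal to $\bigcup_ia_i$ so that $t=[F']$ for some $F'$. This does not affect disjointness from the Cohen part. The required relations now hold on a set of measure one.

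For $(b)$, the function $\nu\mapsto E_\nu$ is in $V_0$ and represents a set which is open and dense below $[F]$. Take $t'\le[F]$ in this set and in $T$, represent it as before, and shrink the set of measure one.
\end{proof}

\noindent\textbf{The product.}
For $Y\subseteq J$ let $\bP_Y$ consist of those $p\in\prod_{\xi\in Y}\bQ_\xi$ which are impure at only finitely many coordinates, ordered coordinatewise. Thus $\bP_J=\bP_X\times\bP_Z$. We have $|\bP_{X\cap\xi}|\le\sigma_\xi^+$ and $|\bP_X|=\kappa^+$.

Let $p\in\bP_Y$ and $\xi\in Y$. A \emph{$\xi$-stem} $u$ of $p$ consists of an extension of $p\rest(X\cap\xi)$, together with the following for each $\eta\in Y\cap Z\cap\xi$:
\begin{itemize}
\item a pair $(\nu,c)$ for which $p(\eta)\cat(\nu,c)$ is defined, if $p(\eta)$ is pure,
\item a strengthening of the collapse part $c$ of $p(\eta)$, if $p(\eta)$ is impure.
\end{itemize}
Let $p\cat u$ be the resulting extension of $p$. There are at most $\sigma_\xi^+$-many $\xi$-stems.

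Write $q\le_\xi p$ if $q(\eta)\le^*p(\eta)$ for all $\eta\in Y$, and below $\xi$ the two conditions differ only in their Cohen parts. This order is $\mu_\xi$-closed, and it has the following properties.
\begin{enumerate}
\item[(S1)] If $q\le_\xi p$, then $p$ and $q$ have the same $\xi$-stems $u$, and $q\cat u\le_\xi p\cat u$.
\item[(S2)] If $r\le_\xi p\cat u$, then $r=q\cat u$ for some $q\le_\xi p$.
\item[(S3)] Suppose that $r\le p$ is impure on all of $Y\cap Z\cap\xi$, and $r(\eta)\le^*p(\eta)$ for $\eta\ge\xi$. Then $r\le_\xi p\cat u$ for some $\xi$-stem $u$. So if $Y$ has no largest element, every $r\le p$ has an extension of this form, for each sufficiently large $\xi\in Y$.
\end{enumerate}
Only (S2) needs a comment: at a coordinate below $\xi$ where $p$ is $\langle f,a,A,F\rangle$, give $q$ the Cohen part of $r$ with the points of $a$ removed from its domain.

\begin{lemma}\label{fusion}
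Let $p\in\bP_Y$ and $\xi_0\in Y$. For $\xi\in Y$ let $\mathcal D_\xi$ be a family of at most $\sigma_\xi$-many open subsets of $\bP_Y$. Then there is $q\le_{\xi_0}p$ with the following property. Whenever $\xi\in Y\setminus\xi_0$, $u$ is a $\xi$-stem of $q$, $D\in\mathcal D_\xi$, and some $r\le_\xi q\cat u$ is in $D$, then $q\cat u\in D$.
\end{lemma}

\begin{proof}
Go through the $\xi\in Y\setminus\xi_0$ in increasing order. At stage $\xi$ list all pairs $(u,D)$, where $u$ is a $\xi$-stem of the current condition and $D\in\mathcal D_\xi$. For each pair in turn pass, if possible, to a $\le_\xi$-extension $p'$ of the current condition with $p'\cat u\in D$. Apart from its Cohen part, a coordinate $\eta$ changes only at stages $\le\eta$, hence fewer than $\mu_\eta$ times. Cohen parts change at most $\kappa$ times. So lower bounds exist at limit steps and at the end. The final condition $q$ is $\le_\xi$ every condition of stage $\xi$, and it works by (S1) and (S2).
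\end{proof}

\begin{lemma}\label{succ}
If $Y$ has no largest element and $\sigma=\sup Y$, then $\bP_Y$ preserves $\sigma^+$. Also $\bP_X$ forces $2^\kappa=\kappa^+$.
\end{lemma}

\begin{proof}
Let $\dot f$ name a function from $\sigma$ to the ordinals, and let $D_i$ be the set of conditions deciding $\dot f(i)$. Below any given condition, apply Lemma \ref{fusion} with $\mathcal D_\xi=\{D_i:i<\sigma_\xi\}$. By (S3), the conditions $q\cat u$ which lie in $D_i$ are predense below $q$. There are at most $\sigma$-many stems altogether, so $q$ forces the range of $\dot f$ into a ground model set of size $\sigma$. Moreover, $\dot f$ is computed from the generic filter, $q$, and the table of decisions made by the $q\cat u$. For $Y=X$ and $2$-valued functions there are only $\kappa^+$-many such conditions and tables.
\end{proof}

Let $G\times K$ be $\bP_X\times\bP_Z$-generic over $V$. For $\xi\in X$, the filter $G$ gives a point $x_\xi<\xi$ and a generic $d_\xi\subseteq\Col(\mu_\xi,<\xi)$. For $\xi\in Z$, the filter $K$ selects one of the posets $C(y)$ and gives a generic $d_\xi\subseteq C(y)$. For $\xi\in J$ put
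\[
W_\xi=V[G\rest\xi,\langle d_\eta:\eta\in Z\cap\xi\rangle].
\]
This is an extension of $V$ by a poset of size at most $\sigma_\xi^+$, and $W_{\xi'}=W_\xi[d_\xi]$ is a product extension.

\begin{lemma}\label{bounded}
If $\xi_0\in J$ and $\delta<\mu_{\xi_0}$, then every subset of $\delta$ in $V[G\times K]$ belongs to $W_{\xi_0}$.
\end{lemma}

\begin{proof}
Let $p\in\bP_J$ be impure on $Z\cap\xi_0$. Its $\xi_0$-stems form a poset in the natural way, and the generic filter induced on it generates $W_{\xi_0}$. Since $\le_{\xi_0}$ is $\mu_{\xi_0}$-closed, it suffices to find, for a given sentence $\varphi$, some $q^*\le_{\xi_0}p$ such that $q^*\cat u$ decides $\varphi$ for densely many $\xi_0$-stems $u$.

Let $q\le_{\xi_0}p$ be given by Lemma \ref{fusion} for the open set of conditions deciding $\varphi$. Suppose that $\xi\ge\xi_0$ and $q(\xi)$ is pure, with components $A,F$. A $\xi$-stem $u$ of $q$, followed by a pair $(\nu,c)$ with $\nu\in A$ and $c\le F(\nu)$, is a $\xi'$-stem. Let $e_u(\nu,c)$ be $0$, $1$ or $2$ according as $q\cat u\cat(\nu,c)$ forces $\varphi$, forces $\neg\varphi$, or does neither. Let $E^u_\nu$ be the set of $c\le F(\nu)$ below which $e_u(\nu,\cdot)$ is constant. It is open and dense below $F(\nu)$. Applying Lemma \ref{local} successively to the fewer than $\mu_\xi$ stems $u$, we obtain $q^*(\xi)\le^*q(\xi)$, with components $A^*,F^*$, such that for every $u$:
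\begin{enumerate}
\item[$(\ddagger)$] $e_u(\nu\rest a,c)$ has the same value for all $\nu\in A^*$ and $c\le F^*(\nu)$.
\end{enumerate}
At the remaining coordinates let $q^*$ agree with $q$.

Fix a $\xi_0$-stem $u_0$. For $r\le q^*\cat u_0$, call $\xi\ge\xi_0$ \emph{new} if $r(\xi)$ is impure and $q^*(\xi)$ is pure. Consider those $r$ which decide $\varphi$ and are impure at all points of $Z$ lying below a new coordinate. Such $r$ exist. Choose one with the least number of new coordinates.

Suppose that $r$ has a new coordinate, and let $\xi$ be the largest. Then $r\le_{\xi'}q\cat u\cat(\nu\rest a,c)$ for some $\xi$-stem $u$ of $q$, some $\nu\in A^*$ and some $c\le F^*(\nu)$. By the choice of $q$ we have $e_u(\nu\rest a,c)\ne2$. Let $r'$ come from $r$ by resetting coordinate $\xi$ to $q^*(\xi)$. By $(\ddagger)$, all extensions of $r'$ which are impure at $\xi$ decide $\varphi$ in the same way. So $r'$ decides $\varphi$, contrary to minimality.

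Hence $r\le_{\xi_0}q\cat u$ for some $\xi_0$-stem $u\le u_0$. Then $q\cat u$ decides $\varphi$, and so does $q^*\cat u$.
\end{proof}

\noindent\textbf{Forcing the function $\pi$.}
In $V[G]$ let $\bR$ consist of the partial functions $h$ from $\lambda$ to $\kappa$ such that:
\begin{enumerate}
\item $\dom h\in V$ and $|\dom h|\le\kappa$,
\item $h$ is finite-to-one on every countable set of $V$.
\end{enumerate}
Order $\bR$ by reverse inclusion. The union of two conditions which agree on their common domain is a condition. Any condition extends to any larger domain satisfying (1), by adding a one-to-one function.

The next lemma is the main point. Using Prikry points to prove distributivity is an idea of \cite[Section 3]{GG2}. Here it must be combined with a fusion in $\bP_J$, since $\bR$ is defined without $K$.

\begin{lemma}\label{distr}
Forcing with $\bR$ over $V[G\times K]$ adds no new $\kappa$-sequences of ordinals.
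\end{lemma}

\begin{proof}
Work in $V$. Call a $\bP_X$-name $\dot h$ \emph{neat} if every condition forces that $\dot h\in\dot\bR$ and that its domain is one fixed set of $V$. For neat names, $\dot h'\le\dot h$ means that every condition forces $\dot h'\supseteq\dot h$. Any extension of $(p,\dot h)$ in $\bP_J*\dot\bR$, with $\dot h$ neat, has a further extension $(r,\dot h')$ with $\dot h'\le\dot h$ neat. To see this, decide the domain, and off the deciding condition use $\dot h$ together with a one-to-one function.

Let $D_i$, $i<\kappa$, be dense open in $\bP_J*\dot\bR$, and let $(p_0,\dot h_0)$ be a condition with $\dot h_0$ neat. It suffices to find $(q,\dot h)\le(p_0,\dot h_0)$ such that for each $i$ the set $\{r:(r,\dot h)\in D_i\}$ is dense below $q$.

Order $\Gamma=\{(\xi,x):\xi\in X,\ x<\xi\}$ lexicographically, and split $\kappa$ into sets $\Sigma_\gamma$, $\gamma\in\Gamma$, of size $\kappa$. By recursion on $\gamma\in\Gamma$ we build decreasing conditions $p_\gamma$, and decreasing neat names $\dot h_\gamma$ with domains $b_\gamma$, starting from $(p_0,\dot h_0)$.

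\emph{Round $n$} consists of the steps $(\xi,x)$ with $\xi\in X_n$. Let $\eta=\kappa_{n+1}$. From this round on we take only $\le_\eta$-extensions, so the set of $\eta$-stems no longer changes. Write an $\eta$-stem as $(s,w)$, where $s$ is its part on $Z$ and $w\in\bP_{X\cap\eta}$. There are at most $\kappa_n$-many possible $s$. At the start of the round fix a map $\xi\mapsto(s_\xi,i_\xi)$ from $X_n$ onto the set of all pairs $(s,i)$ with $i<\kappa_n$.

At step $\gamma=(\xi,x)$ start with $p_\gamma$ as the current condition. For as long as possible, choose:
\begin{itemize}
\item some $w$, incompatible with those already chosen at this step,
\item a $\le_\eta$-extension $p^w$ of the current condition, which then becomes the current condition,
\item a neat $\dot h^w\le\dot h_\gamma$ such that $(p^w\cat(s_\xi,w),\dot h^w)\in D_{i_\xi}$.
\end{itemize}
Take lower bounds at limits. The process stops after fewer than $\mu_\eta$ choices, because $|\bP_{X\cap\eta}|<\mu_\eta$. Let $p_{\gamma+1}$ be the current condition when it stops.

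Let $b_{\gamma+1}$ be the union of $b_\gamma$ and the domains of the $\dot h^w$. Fix a one-to-one map $e_\gamma:b_{\gamma+1}\setminus b_\gamma\to\Sigma_\gamma$. Let $\dot h_{\gamma+1}$ name the following function of $V[G]$. If $x=x_\xi$ and one of the chosen $w$ is in $G\rest\eta$, take $h^w$; otherwise take $h_\gamma$. Then extend it to $b_{\gamma+1}$ by the values of $e_\gamma$.

At limit steps, and at the end, we take lower bounds of the $p_\gamma$ and unions of the $\dot h_\gamma$. The lower bounds exist as in Lemma \ref{fusion}, since round $n$ involves fewer than $\mu_{\kappa_{n+1}}$ extensions. We check that such a union $h$ is in $\bR$. Its domain is in $V$. Let $I$ be a countable set of $V$. Then
\[
\Gamma_I=\{\gamma:I\cap(b_{\gamma+1}\setminus b_\gamma)\ne\emptyset\}
\]
is a countable set of $V$. Any condition can be extended by removing all $x$ with $(\xi,x)\in\Gamma_I$ from the set of measure one at each pure coordinate $\xi$. So only finitely many $\gamma\in\Gamma_I$ have the form $(\xi,x_\xi)$. On $\dom h_0$, and on each of these finitely many sets $b_{\gamma+1}\setminus b_\gamma$, the function $h$ agrees with a condition. On the rest of $I$ it is given by the maps $e_\gamma$, and so is one-to-one. Thus $h$ is finite-to-one on $I$.

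Let $(q,\dot h)$ be the final condition, and let $r\le q$ and $i<\kappa$. Find $r'\le r$ and a neat $\dot h'\le\dot h$ with $(r',\dot h')\in D_i$. By (S3) we may assume that $r'\le_\eta q\cat(s,w)$, where $\eta=\kappa_{n+1}$ and $i<\kappa_n$. Pick $\xi\in X_n$ with $(s_\xi,i_\xi)=(s,i)$. Extend $r'$ and $w$ at $\xi$ so that they decide $x_\xi=x$, and let $\gamma=(\xi,x)$.

By (S1) and (S2), $r'=p'\cat(s,w)$ for some $p'\le_\eta p_{\gamma+1}$. Also $\dot h'\le\dot h_\gamma$. Since the process at step $\gamma$ stopped, $w$ must be compatible with some $v$ chosen at that step. Let $r''\le r'$ be obtained by replacing $w$ by a common extension of $w$ and $v$. Then $r''\le p^v\cat(s,v)$, and $r''$ forces $\dot h\supseteq\dot h^v$. Therefore $(r'',\dot h)\in D_i$.
\end{proof}

\begin{lemma}\label{cc}
In $V[G]$ the poset $\bP_Z\times\bR$ satisfies the $\kappa^{++}$-$c.c.$
\end{lemma}

\begin{proof}
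By Lemma \ref{succ}, $(\kappa^+)^\kappa=\kappa^+$ in $V[G]$. Let the support of $(p,h)$ be the disjoint union of $\dom h$ and of the sets $\dom f_n\cup a_n$ occurring in $p$. Given $\kappa^{++}$-many conditions, we may assume that their supports form a $\Delta$-system, and that $h$, the $f_n$ and the $a_n$ have the same restrictions to the root. We may also assume that they have the same impure coordinates, with the same $y$ and $c$ there, and that at each pure coordinate all the $[F_n]$ lie in one piece from Lemma \ref{guide}$(b)$. Any two of them are then compatible: take unions of $h$, $f_n$ and $a_n$, and represent a common extension in $T$ as in Lemma \ref{local}.
\end{proof}

\noindent\textbf{The two models.}
Force with $\bR$ over $V[G\times K]$, and let $\pi:\lambda\to\kappa$ be the union of the generic filter. Let $\mathbb D=\prod_{\xi\in X}\Col(\mu_\xi,<\xi)$ be the full product in $V$, and let $d=\{q\in\mathbb D:\forall\xi\ q(\xi)\in d_\xi\}$. Set
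\[
V_1=V[d][K],\qquad V_2=V[G\times K][\pi].
\]
Note that $K$ is generic over $V[G][\pi]$.

\begin{lemma}\label{proj}
The filter $d$ is $\mathbb D$-generic over $V$. In particular, $V[d]$ has no new $\omega$-sequences of ordinals.
\end{lemma}

\begin{proof}
Let $p\in\bP_X$ and let $D\subseteq\mathbb D$ be dense. At an impure coordinate $\xi$ let $q(\xi)$ be the collapse part of $p(\xi)$. At a pure coordinate use normality to shrink $A$, so that it consists of inaccessibles above $\mu_\xi$, and the restriction of $F(\nu)$ to $\Col(\mu_\xi,<\nu)$ has a constant value $q(\xi)$. Take $q'\le q$ in $D$. At impure coordinates replace the collapse part by $q'(\xi)$. At pure coordinates keep only those $\nu$ with $q'(\xi)\in\Col(\mu_\xi,<\nu)$, and replace $F(\nu)$ by $F(\nu)\cup q'(\xi)$. The resulting condition forces $q'\in d$. The last assertion holds because $\mathbb D$ is $\aleph_1$-closed.
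\end{proof}

\begin{lemma}\label{cards}
The cardinals $\ge\kappa$ of $V$ are preserved in $V_2$, and clauses $(1)$ and $(2)$ hold.
\end{lemma}

\begin{proof}
By Lemmas \ref{bounded} and \ref{distr}, every subset of $\delta<\mu_\xi$ in $V_2$ lies in $W_\xi$. Taking $\xi=\kappa_0$, we see that $V_2$ has no new reals and that $\omega_1$ is preserved. Every other uncountable $V$-cardinal below $\kappa$ lies in an interval $[\mu_\xi,\xi^+]$ with $\xi\in J$, or is $\sigma$ or $\sigma^+$ for a limit point $\sigma$ of $J$.

Let $\tau\in[\mu_\xi,\xi^+]$ be a cardinal of $V[d_\xi]$. In that model $\mu_\xi$ is regular, and $W_{\xi'}$ is an extension of it by a poset of size $<\mu_\xi$. So $\tau$ is a cardinal of $W_{\xi'}$, and hence of $V_2$. Since $V[d_\xi]\subseteq V_1\subseteq V_2$, all three models have the same cardinals in this interval. In particular every $\mu_\xi$ and every member of $X$ is preserved, and so is every limit point $\sigma\le\kappa$ of $J$. The subsets of such a $\sigma$ in $V_2$ lie in the extension of $V$ by $\bP_{J\cap\sigma}$, so $\sigma^+$ is preserved by Lemma \ref{succ}. Cardinals and cofinalities above $\kappa^+$ are preserved by Lemma \ref{cc}, since $|\bP_X|=\kappa^+$. Thus $V_1$ and $V_2$ have the same cardinals. Each $W_\xi$ is a small extension, so $\kappa$ remains a strong limit.

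The members of $X$ witness that $\kappa$ is a fixed point in $V_2$. We check that there is no smaller one. For $\xi\in X$ the interval $[\mu_\xi,\xi^+]$ contains only successor cardinals. For $\xi\in Z$ it contains no fixed point even in $V[d_\xi]$, by $(\dagger)$. If $\sigma\in(\kappa_n,\kappa_{n+1})$ is a limit point of $J$, then each member of $X_n$ accounts for only finitely many cardinals. So there are at most $\kappa_n$-many cardinals below $\sigma$, and $\sigma$ is not a fixed point.

Finally, the regular uncountable cardinals below the first fixed point are exactly the successor cardinals. So $V_1$ and $V_2$ have the same regular cardinals, and hence the same cofinalities.
\end{proof}

It remains to verify the two hypotheses of Theorem \ref{cohen}.

\begin{lemma}\label{power}
In $V_2$ we have $\kappa^{\aleph_0}\ge\lambda$.
\end{lemma}

\begin{proof}
Let $t_n:\beta_n\to H(\kappa_n)^V$ be the union of the Cohen parts at $\kappa_n$ of the conditions in $K$. Fix $m$. Let $Y_m$ be the set of $\alpha<\beta_m$ such that some $p\in K$ has $\alpha\in a_n$ for all large $n$. An ordinal $\alpha<\beta_m$ outside all Cohen parts of $p$ can be added to $a_n$ at every pure coordinate with $n\ge m$. So by density $Y_m$ meets every interval $[\gamma,\gamma+\kappa^+)\subseteq\beta_m$. Hence $|Y_m|\ge\tau$ for every cardinal $\tau$ with $\kappa^+<\tau\le\beta_m$.

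The measures $U_a$ concentrate on one-to-one functions. So, by density again, distinct $\alpha\in Y_m$ give distinct sequences $\langle t_n(\alpha):n\ge m\rangle$. It follows that $\kappa^{\aleph_0}\ge\theta$, and therefore $\kappa^{\aleph_0}=(\kappa^{\aleph_0})^{\aleph_0}\ge\theta^{\aleph_0}\ge\lambda$.
\end{proof}

\begin{lemma}\label{thin}
The function $\pi$ is finite-to-one on every countable set of $V_1$.
\end{lemma}

\begin{proof}
Let $Y$ be a fibre of $\pi$. Every countable subset of $\lambda$ in $V$ is contained in the domain of a condition of the generic filter. So $Y$ has no infinite subset in $V$, and by Lemma \ref{proj} it has none in $V[d]$.

Suppose that $Y$ has an infinite subset $I\in V[d][K]$. Let $\dot I\in V[d]$ be a $\bP_Z$-name for it, and let $p\in K$ force over $V[G][\pi]$ that $\dot I\subseteq\check Y$. The set of $\alpha$ such that some extension of $p$ forces $\alpha\in\dot I$ belongs to $V[d]$, contains $I$, and is contained in $Y$. This is a contradiction.

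Now let $I$ be countable in $V_1$. Since $V_1$ and $V_2$ have the same reals, $I\cap Y\in V_1$. Hence $I\cap Y$ is finite.
\end{proof}

Clause (3) now follows from Theorem \ref{cohen}. For (4), assume that $\lambda^\kappa=\lambda$ in $V$. Then $|\bR|=\lambda$ in $V[G]$. So the extension of $V_2$ by $\bC(\kappa)$ is an extension of $V[K]$ by a poset of size $\le\lambda$. Given reals $\langle s_\alpha:\alpha<\lambda^+\rangle$ in it, a single condition in the generic filter forces one and the same value of $s_\alpha(0)$ for infinitely many $\alpha$. The set of these $\alpha$ is in $V[K]\subseteq V_1$, so the sequence is not $\bC(\lambda^+)$-generic over $V_1$. This proves Theorem \ref{transfer}.
\end{proof}

Taking $V=V_0$ and each $\bB$ trivial, we obtain the following.

\begin{corollary}\label{second}
Suppose that $GCH$ holds, $\kappa$ is the limit of an $\omega$-sequence of strong cardinals, and $\theta$ is the least fixed point above $\kappa$. Let $\lambda\le\theta^+$ be a cardinal with $\cf\lambda>\kappa$. Then there are generic extensions $V_1\subseteq V_2$ with the same cardinals, cofinalities and reals, preserving all cardinals $\ge\kappa$, in which $\kappa$ is the first fixed point, such that adding $\kappa$-many Cohen reals over $V_2$ produces $\lambda$-many, but not $\lambda^+$-many, over $V_1$.
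\end{corollary}

\section{No bound at the first fixed point of the $\aleph$-function}

\begin{theorem}\label{main}
Suppose that $GCH$ holds, $\kappa$ is the limit of an $\omega$-sequence of strong cardinals, and $\theta>\kappa$ is a cardinal of cofinality $\omega$ such that $\{\alpha<\theta:o(\alpha)\ge\alpha^{+\tau}\}$ is unbounded in $\theta$ for every $\tau<\theta$.\footnote{For example, $\theta$ may be a second limit of an $\omega$-sequence of strong cardinals.} Then for every cardinal $\lambda>\theta$ there are generic extensions $V_1\subseteq V_2$ such that:
\begin{enumerate}
\item[$(a)$] $V_1$ and $V_2$ have the same cardinals, cofinalities and reals,
\item[$(b)$] in both models $\kappa$ is the first fixed point of the $\aleph$-function and is a strong limit,
\item[$(c)$] all ground model cardinals $\ge\theta$ are preserved,
\item[$(d)$] adding $\kappa$-many Cohen reals over $V_2$ produces $\lambda$-many Cohen reals over $V_1$.
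\end{enumerate}
If $\lambda$ is a successor cardinal and $(c)$ is required only for cardinals $\le\lambda$, then we can also arrange that $\lambda^+$-many are not produced.
\end{theorem}

\begin{proof}
Denote the ground model by $V_0$. We use the main theorem of Gitik \cite{G05}. His construction ends by collapsing a cardinal below $\theta$ to $\omega$, and we need the model as it stands just before this last step.\footnote{Our $\theta$ and $\theta_n$ are his $\kappa$ and $\kappa_n$. In the numbering of the arXiv version, the collapses are listed in Definition 2.1, and the model $M$ is the one of Lemma 4.4 before forcing with $\Col(\omega,\kappa_0)$. Clause $(iii)$ is the usual consequence of the Prikry condition and closure for that forcing, which underlies $GCH$ below $\theta$ in his theorem. To get $\rho_0>\kappa$, drop finitely many $\theta_n$ and force below a condition which chooses $\rho_0$.}

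\begin{fact}[Gitik]\label{gitik}
There are a generic extension $M$ of $V_0$ and, in $M$, a sequence $\kappa<\rho_0<\theta_0<\rho_1<\theta_1<\cdots$ of $V_0$-inaccessible cardinals with limit $\theta$, such that:
\begin{enumerate}
\item[$(i)$] all cardinals $\ge\theta$ are preserved, $\theta$ is a strong limit, and $2^\theta\ge\lambda$,
\item[$(ii)$] for each $n$, the model $M$ contains a $V_0$-generic filter $l_n$ for the following poset of $V_0$, where $\theta_{-1}=1$:
\[
\mathbb L_n=\prod_{m\le n}\Col(\rho_m^{+\theta_{m-1}+1},<\theta_m)\times\prod_{m<n}\Col(\theta_m,<\rho_{m+1}),
\]
\item[$(iii)$] every bounded subset of $\theta$ in $M$ belongs to some $V_0[l_n]$.
\end{enumerate}
\end{fact}

Each $\mathbb L_n$ is $\kappa^+$-closed. So by $(iii)$, $M$ has no new functions from $\kappa$ into ordinals below $\theta$. In particular $\Col(\kappa^+,\theta_0)$ is the same in $M$ and in $V_0$. Let $l$ be generic for it over $M$, and let $V=M[l]$. Then hypothesis $(a)$ of Theorem \ref{transfer} holds for $V_0\subseteq V$. Also, cardinals $\ge\theta$ are preserved in $V$, and there $\theta$ is a strong limit of cofinality $\omega$. Hence $\theta^{\aleph_0}=2^\theta\ge\lambda$ in $V$.

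For hypothesis $(b)$ take $\beta=\theta_n$, $\bB=\Col(\kappa^+,\theta_0)\times\mathbb L_n$ and $g=l\times l_n$. In $V_0$ the poset $\bB$ is $\kappa^+$-closed and has size $\theta_n$. Every cardinal of $V_0[g]$ in $(\kappa^+,\theta_n]$ belongs to
\[
[\rho_m,\rho_m^{+\theta_{m-1}+1}]\cup\{\theta_m\}
\]
for some $m$ with $1\le m\le n$. Below such a cardinal there are at most $\theta_{m-1}$-many cardinals, and $\theta_{m-1}<\rho_m$. So $V_0[g]$ has no fixed point in $(\kappa,\theta_n]$. Theorem \ref{transfer} now gives $(a)$--$(d)$.

If $\lambda$ is a successor cardinal, first force over $V$ with $\Col(\lambda,2^\theta)$. This adds no $\theta$-sequences and preserves cardinals $\le\lambda$, so the hypotheses of Theorem \ref{transfer} still hold. Now $\theta^{\aleph_0}=2^\theta=\lambda$. Hence $\lambda^\kappa=\lambda$, and clause (4) of that theorem applies.
\end{proof}

Applying the theorem with $\lambda=\theta^{+\alpha+1}$ gives the following.

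\begin{corollary}
Under the assumptions of Theorem \ref{main}, for every ordinal $\alpha$ there are generic extensions $V_1\subseteq V_2$ with the same cardinals, cofinalities and reals, in which $\kappa$ is the first fixed point of the $\aleph$-function, such that adding $\kappa$-many Cohen reals over $V_2$ produces $\aleph_{\kappa+\alpha}$-many Cohen reals over $V_1$.
\end{corollary}

\begin{remark}
$(a)$ By \cite[Corollary 4.2]{GG2}, for no infinite $\mu<\kappa$ does adding $\mu$-many Cohen reals over $V_2$ produce $\mu^+$-many over $V_1$. So the first fixed point is both the least cardinal at which any gap is possible and the least at which arbitrarily large gaps are possible.

$(b)$ We do not claim that the large cardinal assumptions of Theorem \ref{main} are optimal. In particular, we do not know whether the assumption of \cite{G05}, imposed on $\kappa$ alone, is enough.
\end{remark}

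\end{document}
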